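\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\x{{\bf x}}
\def\eu{{\rm e}}
\def\vt{\vartheta}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cR{\mathcal R}

\begin{document}
\title{On the uniqueness of nodal radial solutions for some quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the radial solutions of $\Delta_p u+k(|x|)f(u)=0$ in $\RR^n$ which vanish at infinity, for every $1<p<n$ and for nonlinearities modelled on $f(u)=u|u|^{q-2}-u|u|^{Q-2}$, with $Q>q$ and $q$ supercritical. If $uf/F$ and $rk'/k$ are non-increasing, there is exactly one fast decay solution with a given number of zeros and a given sign at the origin, and all the intermediate solutions have slow decay. No symmetry of $f$ is needed. Without the monotonicity condition, existence still holds but uniqueness can fail. This sharpens an existence theorem of Sfecci (2017) and extends it to $p>2$, where flat cores appear.
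\end{abstract}

\vspace{5mm}\textbf{Key Words: } supercritical equations, nodal radial solutions, uniqueness, Pohozaev function, flat cores.\\
\textbf{MR Subject Classification}: 35J92, 35A02, 34C12.
\vspace{5mm}

\section{Introduction}

This paper is devoted to the classification of the radial solutions of
\begin{equation}\label{plap}
\Delta_p u+k(|\x|)f(u)=0\,,\qquad \x\in\RR^n\,,\quad 1<p<n\,.
\end{equation}
With $r=|\x|$ and $\varphi(s)=s|s|^{p-2}$, they solve
\begin{equation}\label{rad}
\big(r^{n-1}\varphi(u')\big)'+r^{n-1}k(r)f(u)=0\,.
\end{equation}
Our standing assumption on the nonlinearity is that, for some $d^\pm>0$ and $q>p$,
\begin{equation}\label{F}\tag{\bf F}
f(u)=u|u|^{q-2}b(u)\,,\quad
\begin{cases}
b\in C([-d^-,d^+])\cap C^1((-d^-,d^+)\setminus\{0\})\,,\\
b>0\text{ in }(-d^-,d^+)\,,\quad b(-d^-)=b(d^+)=0\,,\\
ub'(u)\text{ is bounded near }0\,.
\end{cases}
\end{equation}
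The weight is a positive function in $C^1(0,\infty)$ such that, for some $\delta_0,\delta>-p$,
\begin{equation}\label{K}\tag{\bf K}
k(r)=O(r^{\delta_0})\text{ as }r\to0\,,\qquad \lim_{r\to\infty}r^{-\delta}k(r)=h_\infty\in(0,\infty)\,.
\end{equation}
We are interested in solutions with values in $[-d^-,d^+]$, and we set $f=0$ outside this interval. A solution which leaves the interval then never returns. We write $F(u)=\int_0^uf$ and $p^*=\frac{np}{n-p}$.

A solution is {\em regular} if it has a finite limit $u(0)$ at the origin. For $d\in(-d^-,d^+)$ there is only one with $u(0)=d$, denoted by $u(r,d)$. If a solution tends to zero at infinity and has finitely many zeros, then $r^{n-1}|u'|^{p-1}$ is eventually increasing. We speak of {\em fast decay} if this quantity is bounded, so that $r^{\frac{n-p}{p-1}}u(r)\to L\ne0$, and of {\em slow decay} otherwise.

\medbreak

Positive solutions for the double power $u|u|^{q-2}-u|u|^{Q-2}$, with $p=2$ and $k\equiv1$, were studied by Kwong, McLeod, Peletier and Troy \cite{KMPT}; see \cite{Troy} for sign changing ones. Tang \cite{Tang01} obtained existence and uniqueness of the positive fast decay solution for the $p$-Laplacian, when $k\equiv1$ and $uf'/f$ is non-increasing. Sfecci \cite{Sfecci} proved the existence of fast decay solutions with any number of zeros. He assumed $p\le2$, $q>2$, $b\in C^1$, a positive limit of $r^{-\delta}k$ at the origin, and bounds on the derivative of $r^{-\delta}k$. His theorem does not decide whether these solutions are unique, and leaves some intervals of initial values unclassified.

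Uniqueness of nodal solutions is known in other settings. Yanagida \cite{Yan} treated pure powers, with $p=2$ and $rk'/k$ non-increasing. For scalar field equations we refer to \cite{CGHY}, to Tang's solution of the Berestycki--Lions conjecture \cite{Tang26}, and to its recent extensions \cite{ChenWang,ChengWang,GJL}. These papers on scalar fields deal with $p=2$, $k\equiv1$ and $uf(u)<0$ near zero, so they do not cover \eqref{F}.

\medbreak

We will use two further conditions, separately. The first one is
\begin{equation}\label{L}\tag{\bf L}
|f(u)|\le C\,[(d^+-u)(u+d^-)]^{p-1}\quad\text{in }[-d^-,d^+]\,.
\end{equation}
It always holds if $p\le2$ and $f\in C^1$. The second one is
\begin{equation}\label{M}\tag{\bf M}
\begin{cases}
\Psi(u):=uf(u)/F(u)\text{ is non-increasing in $|u|$ on $(0,d^+)$ and on $(-d^-,0)$,}\\
N(r):=n+rk'(r)/k(r)\text{ is non-increasing.}
\end{cases}
\end{equation}
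We state our main result for $u(0)>0$. The case $u(0)<0$ follows by replacing $f(u)$ with $-f(-u)$.

\begin{theorem}\label{main}
Let $1<p<n$. Assume \eqref{F}, \eqref{K} and $l:=p\frac{q+\delta}{p+\delta}>p^*$.
\begin{description}
\item[(i)] For every $j\ge0$ there is a regular fast decay solution $U_j$ with $U_j(0)>0$ and exactly $j$ zeros, all of them simple.
\item[(ii)] If \eqref{L} holds, the $U_j$ can be chosen so that the values $A_j=U_j(0)$ are strictly increasing and $u(r,d)$ has slow decay and $j$ zeros for $A_j^*<d<A_j$. Here $A_0^*=0$, and $A_j^*\in[A_{j-1},A_j)$ for $j\ge1$.
\item[(iii)] If \eqref{M} holds, then $U_j$ is unique for every $j\ge0$. The values $A_j=U_j(0)$ are non-decreasing and, setting $A_{-1}=0$, the solution $u(r,d)$ has slow decay and exactly $j$ zeros for all $d\in(A_{j-1},A_j)$. If $d<d^+$ is larger than every $A_j$, then $u(r,d)$ does not tend to zero. Finally, $A_j\to d^+$ if $F(d^+)\le F(-d^-)$.
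\end{description}
\end{theorem}

Part (ii) contains \cite[Theorem 1.1]{Sfecci}. Part (iii) is the main point: it gives uniqueness and removes the gaps $(A_{j-1},A_j^*]$. To our knowledge it is new for $j\ge1$ even for $\Delta u+u|u|^{q-2}-u|u|^{Q-2}=0$. Since $1/\Psi(u)=\int_0^1f(su)/f(u)\,ds$, our condition on $\Psi$ follows from Tang's condition on $uf'/f$. The condition on $N$ allows all the weights $r^{\delta_0}(1+r^2)^{(\delta-\delta_0)/2}$ with $\delta_0\ge\delta>-p$.

\begin{corollary}\label{model}
Let $1<p<n$, $\delta>-p$ and $Q>q>p\frac{n+\delta}{n-p}$. For every $j\ge0$ the equation
$$\Delta_pu+|\x|^\delta\big(u|u|^{q-2}-u|u|^{Q-2}\big)=0$$
has, up to the sign, exactly one regular radial fast decay solution $U_j$ with $j$ zeros. All the other bounded non-constant radial solutions have slow decay. If $p\le2$, then $U_j(0)$ increases strictly to $1$. If $p>2$, then for all large $j$ we have $U_j\equiv1$ on a ball, whose radius increases with $j$.
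\end{corollary}

Thus the statement of \cite{Sfecci} does not carry over unchanged to $p>2$. Solutions with a flat core, a known feature of the $p$-Laplacian \cite{GV}, must be included.

The condition on $\Psi$ cannot be dropped. In fact, in the range $1<\Psi\le q$ it is necessary for a result valid for all $p$ and $\delta$, in the following sense.

\begin{proposition}\label{sharp}
Let $n\ge2$ and let $f$ satisfy \eqref{F}. Suppose that, for some $0<a_1<a_2<d^+$, we have $\Psi>1$ in $(0,a_2]$ and $\Psi(a_1)<\min\{q,\Psi(a_2)\}$. Then there is $\delta>-1$ such that, for $k=r^\delta$ and all $p$ close to $1$, we have $l>p^*$ and there are at least three positive regular fast decay solutions.
\end{proposition}

We do not decide uniqueness when $\Psi$ fails to be monotone only above the level $q$. This happens for the example $u^{q_1}+u^{q_2}-u^{q_3}$ of \cite{Sfecci}, to which only the existence statements apply.

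The proof of (iii) does not use the linearized equation. Comparing two solutions as functions of a common variable is an idea of Peletier and Serrin \cite{PS}, which was combined with Pohozaev functions in \cite{ET,CGHY}. There the common variable is $u$. We use instead a {\em phase} built from the Pohozaev function $H$. With respect to it the pair $(H,|u|)$ solves a cooperative system, and we can argue as in Kamke's comparison theorem \cite{Kamke}.

\medbreak

Section \ref{sec2} collects the tools, among them the phase and the comparison principle. In Section \ref{sec3} we prove Theorem \ref{main} and Corollary \ref{model}. Proposition \ref{sharp} is proved in Section \ref{sec4}.

\section{Introduction of the phase}\label{sec2}

From now on \eqref{F}, \eqref{K} and $l>p^*$ are in force. We set
$$p'=\frac p{p-1}\,,\quad \alpha=\frac{n-p}p\,,\quad m=\frac{n-p}{p-1}\,,\quad \nu=n+\delta\,,\quad \alpha_l=\frac{p+\delta}{q-p}\,.$$
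The inequality $l>p^*$ is equivalent to $\alpha q>\nu$, and it gives
\begin{equation}\label{exps}
\alpha_l<\nu/q<\alpha\,,\qquad m(q-1)>\nu\,.
\end{equation}
The energy and the Pohozaev function are
$$E=\frac{|u'|^p}{p'k}+F(u)\,,\qquad H=\frac{r^n|u'|^p}{p'}+\alpha\,r^{n-1}u\varphi(u')+r^nkF(u)\,.$$
Along solutions they satisfy
\begin{equation}\label{EH}
rE'=-\Big(n-1+\frac{N-n}{p'}\Big)\frac{|u'|^p}k\,,\qquad rH'=r^nk\,\big(NF(u)-\alpha uf(u)\big)\,.
\end{equation}

\subsection{The initial value problem}

For $c\ge0$ consider the problem
\begin{equation}\label{ivp}
r^{n-1}\varphi(u'(r))=-\int_c^rs^{n-1}k(s)f(u(s))\,ds\,,\qquad u(c)=a\,.
\end{equation}
As $p<n$, the regular solutions are those of \eqref{ivp} with $c=0$. Since $f$ is bounded and continuous, solutions exist on $[c,\infty)$. We extend them to $[0,c]$ by the constant $a$ when convenient. They satisfy $|u'|\le Cr^{(1+\delta_0)/(p-1)}$ on bounded intervals. Hence, for bounded $(c,a)$, they form a compact set for the locally uniform convergence on $[0,\infty)$. By \eqref{ivp}, this convergence implies convergence in $C^1_{\rm loc}(0,\infty)$. Notice also that $ru'$ and $H$ vanish at the origin for regular solutions.

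\begin{lemma}\label{uniq}
A solution is locally determined by the values of $u$ and $u'$ at a point $c>0$, and a regular solution by $u(0)\neq 0$. The only possible exception is problem \eqref{ivp} with $a=d^+$ or $a=-d^-$. If \eqref{L} holds there is no exception.
\end{lemma}

\begin{proof}
Where $u'\ne0$ we take $u$ as independent variable. The resulting system is locally Lipschitz in the unknowns $r$ and $r^{n-1}\varphi(u')$. If $u(c)=u'(c)=0$ with $c>0$, then $u\equiv0$, because $|E'|\le CE$ locally.

Let $u_1,u_2$ solve \eqref{ivp} with $f(a)\ne0$, and let $\|\cdot\|$ be the sup norm on a short interval with endpoint $c$. Then $|f(u_2)/f(u_1)-1|\le C\|u_1-u_2\|$, so that $|u_1'-u_2'|\le C\|u_1-u_2\|\,|u_1'|$. It follows that $\|u_1-u_2\|\le C\|u_1-u_2\|\,\|u_1-a\|$, and $u_1=u_2$. Finally, if \eqref{L} holds and $a=\pm d^\pm$, then \eqref{ivp} gives $\|u-a\|\le\frac12\|u-a\|$ on a short interval.
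\end{proof}

In particular the zeros of non-trivial solutions are simple. By compactness, we have continuous dependence wherever we have uniqueness.

We will often use the following fact. If $u$ has a finite limit at infinity, then $f$ vanishes at this limit. Otherwise $|u'|$ would eventually exceed a multiple of $r^{(1+\delta)/(p-1)}$, which is not integrable. Consequently, once $uu'<0$ and $u\in(-d^-,d^+)$, the function $|u|$ decreases and $r^{n-1}|u'|^{p-1}$ increases up to the next zero. If there is no next zero, $u$ has fast or slow decay.

\subsection{Solutions of small amplitude}

By \eqref{exps} we can fix $0<B_-<h_\infty b(0)<B_+$ and $\beta$ such that
$$\frac{\nu B_+}{qB_-}<\beta<\alpha\,.$$
Choose $R_0$ and $\eta_0$ so that $B:=r^{-\delta}k(r)b(u)\in[B_-,B_+]$ in the region
$$\Omega=\{r\ge R_0\,,\ |u|<\eta_0\}\,,\qquad \eta_0<\min\{d^-,d^+\}\,.$$
Let $B_*=B_+$ where $uu'<0$, and $B_*=B_-$ elsewhere. We define
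$$\Pi=\frac{r^n|u'|^p}{p'}+\beta\,r^{n-1}u\varphi(u')+\frac{B_*}q\,r^\nu|u|^q\,.$$
This function is continuous across the zeros of $u$. In $\Omega$, on any interval where $u'\ne0$,
\begin{equation}\label{Pi}
\begin{split}
r\Pi'&=(\beta-\alpha)r^n|u'|^p+\Big(\frac{\nu B_*}q-\beta B\Big)r^\nu|u|^q+(B_*-B)r^{\nu+1}|u|^{q-2}uu'\\
&\le(\beta-\alpha)r^n|u'|^p\le0\,.
\end{split}
\end{equation}

\begin{lemma}\label{trap}
If $\Pi<0$ at a point of $\Omega$, then $u$ has no further zeros and has slow decay. Conversely, if $u$ has slow decay, then $H\le\Pi<0$ for large $r$.
\end{lemma}

\begin{proof}
The inequality $\Pi<0$ forces $uu'<0$, and it persists by \eqref{Pi}. So there are no further zeros. Fast decay is excluded, since it implies $\Pi\to0$.

Let $u$ have slow decay. For large $r$ we have $H\le\Pi$, and $\Pi$ decreases. Suppose that $\Pi$ stays non-negative. Then $\int^\infty r^{n-1}|u'|^p\,dr<\infty$ by \eqref{Pi}, and H\"older's inequality gives $u=O(r^{-\alpha})$. Let $\sigma^*\ge\alpha>\alpha_l$ be the supremum of the $\sigma$ such that $u=O(r^{-\sigma})$. Since $r^{n-1}|u'|^{p-1}$ is unbounded, $\sigma^*(q-1)\le\nu$. For $\sigma\in(\alpha_l,\sigma^*)$, two integrations of \eqref{rad} give $u=O(r^{-\sigma'})$ with $\sigma'-\alpha_l=\frac{q-1}{p-1}(\sigma-\alpha_l)$. This is impossible for $\sigma$ close to $\sigma^*$.
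\end{proof}

\begin{lemma}\label{small}
There is $\eta_1>0$ such that, if $c\ge0$ and $0<|a|(1+c)^{\alpha_l}\le\eta_1$, then the solution of \eqref{ivp} has no zeros after $c$ and has slow decay.
\end{lemma}

\begin{proof}
Fix $K>\max\{1,R_0\}$ with $\beta B_-(1-K^{-\nu})/\nu>B_+/q$, and let $R=K^2(1+c)$. For $r\in[c,R]$, up to the first zero of $u$, \eqref{ivp} gives
$$|u(r)-a|+r|u'(r)|\le C\big(|a|^{q-1}R^{p+\delta}\big)^{\frac1{p-1}}\le C'|a|\,\eta_1^{\frac{q-p}{p-1}}\,.$$
Thus, as $\eta_1\to0$ and uniformly in $c$, we have $u/a\to1$ on $[c,R]$ and $Ru'(R)/u(R)\to0$. Keeping only the integral over $[R/K,R]$ in \eqref{ivp}, we get
$$\Pi(R)\le R^\nu|a|^q\Big[\frac{B_+}q-(1-o(1))\,\frac{\beta B_-(1-K^{-\nu})}\nu\Big]<0\,,$$
and Lemma \ref{trap} applies.
\end{proof}

\subsection{Arcs and their phase}

In the rest of Section \ref{sec2} we assume \eqref{M}. Then $N$ decreases to $\nu>p\alpha$, so $r^pk$ and $r^nk$ increase strictly from $0$ to $\infty$. Moreover $\Psi(0)=q$ and $\Psi(d^+)=0$. We work where $u>0$; the negative parts are treated through $-u$.

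A {\em descending arc} is a solution of \eqref{ivp}, with $0<a\le d^+$ and $u<a$ for $r>c$ close to $c$, restricted to the interval $(c,z)$, where $z\le\infty$ is its first zero. An {\em ascending arc} is a solution with $u(z)=0<u'(z)$, restricted to the maximal interval $(z,c)$ where $u'>0$ and $u<d^+$. We say that it {\em turns} if $c<\infty$ and $u'(c)=0$.

\begin{lemma}\label{core}
Let $u$ be a descending arc starting from $(c,a)$, and let $(c_i,a_i)\to(c,a)$ with $a_i<d^+$. Then the corresponding solutions of \eqref{ivp} converge to $u$ locally uniformly in $[c,z)$. In particular a descending arc is determined by $(c,a)$.
\end{lemma}

\begin{proof}
Only the case $a=d^+$ needs a proof. Put $s=\int_0^rk^{1/p}$, $\rho=r^{n-1}k^{1/p'}$, $v=d^+-u$ and $g(v)=f(u)$. The equation becomes $(\rho\,\varphi(v_s))_s=\rho\,g(v)$. The function
$$(\log\rho)_s=\frac{n-1+(N-n)/p'}{rk^{1/p}}$$
is positive and non-increasing. Also $g$ is non-decreasing on some $[0,\eta]$, because $f=\Psi F/u$ and $F/u$ decreases where $\Psi<1$.

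Let $S$ correspond to $c$. Any solution $v_1$ of \eqref{ivp} starting from $(c,d^+)$ satisfies
$$\varphi(v_{1,s}(S+\xi))=\int_0^\xi\frac{\rho(S+\tau)}{\rho(S+\xi)}\,g(v_1(S+\tau))\,d\tau\,,$$
and the kernel is non-decreasing in $S$. Let $v_2$ be a solution with $v_2>0$ and $\rho\,\varphi(v_{2,s})\ge0$ at some $S'\ge S$. Then $v_2(S'+\xi)-v_1(S+\xi)$ is non-decreasing as long as it is positive and $v_2\le\eta$. So it stays positive while $v_2\le\eta$.

Let $\bar v$ be a limit of the solutions starting from $(c_i,a_i)$, and let $S_i$ correspond to $c_i$. Taking these solutions as $v_2$, with $S'=\max\{S,S_i\}$ and $v_1=v$, we get $\bar v\ge v$ near $S$. Taking $v_1=\bar v$, $v_2=v$ and letting $S'\downarrow S$, we get $v\ge\bar v$ near $S$. We conclude by Lemma \ref{uniq}.
\end{proof}

Let a dot denote the derivative with respect to $t=\log r$, and set
$$w=r^\alpha u\,,\qquad X=-\frac{ru'}u\,,\qquad Y=w^p\varphi(X)\,,\qquad \kappa=\frac N\Psi-\alpha\,.$$
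We split $H=H_0+V$, where
$$V=r^nkF(u)\,,\qquad H_0=w^p\,\Gamma(X)\,,\qquad \Gamma(X)=\frac{\varphi(X)(X-m)}{p'}\,.$$
The function $\Gamma$ is negative in $(0,m)$. On each of the half-lines $X<0$ and $X>m$ it is positive, and strictly increasing in $|X|$. From \eqref{rad} we compute
\begin{equation}\label{ids}
\begin{gathered}
\dot H=\kappa\Psi V\,,\qquad \dot H_0=(X-\alpha)\Psi V\,,\\
\dot Y=\Psi V-w^p|X|^p\,,\qquad w^p\frac d{dt}\varphi(X)=\Psi V+pH_0\,.
\end{gathered}
\end{equation}

A {\em state} is a triple $(r,u,u')$ with $r>0$, $0<u<d^+$, $u'\ne0$ and $H>0$. It is {\em inner} if $0<X\le m$, and {\em outer} otherwise. At outer states $\zeta:=H_0/H\in(0,1)$. We define the {\em phase} of a state by
\begin{equation}\label{phase}
\vt=\begin{cases}
-\zeta\ \in(-1,0)&\text{if }X<0\,,\\
(X/m)^{p-1}\in(0,1]&\text{if }0<X\le m\,,\\
1+\zeta\ \in(1,2)&\text{if }X>m\,.
\end{cases}
\end{equation}
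It is a continuous function of the state. Let $\pm$ be the sign of $X$. By \eqref{ids},
\begin{equation}\label{speed}
\dot\vt=\begin{cases}
m^{1-p}\,w^{-p}(\Psi V+pH_0)&\text{at inner states,}\\
\pm(1-\zeta)\Psi\,(X-\alpha-\zeta\kappa)&\text{at outer states.}
\end{cases}
\end{equation}
At $\vt=1$ all derivatives are taken from the left. We call a state {\em admissible} if $\dot\vt>0$. At outer states
\begin{equation}\label{J}
J:=\alpha+\zeta\kappa=(1-\zeta)\alpha+\zeta N/\Psi>0\,.
\end{equation}
Hence every point of an ascending arc is an admissible state. Along such an arc the phase increases from $-1$, and it tends to $0$ if the arc turns.

\begin{lemma}\label{adm}
On a descending arc the set $\{H>0\}$ is an initial interval, possibly empty. Its states are admissible, and their phases fill an interval $(0,\vt^*)$. We have $\vt^*=2$ if $z<\infty$, $\vt^*=1$ if the arc has fast decay, and $\vt^*<1$ if it has slow decay. If $0<\vt^*<2$, then $H\to0$ as $\vt\to\vt^*$.
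\end{lemma}

\begin{proof}
By \eqref{M}, $\kappa$ is non-increasing along the arc. At $c$ we have $H\ge0$ and $X=Y=0$. So, if $\kappa(r)>0$, \eqref{ids} gives
$$H(r)\ge\kappa(r)\int_c^r\Psi V\,\frac{ds}s\ge\kappa(r)Y(r)>0\,.$$
Therefore $H(r)\le0$ implies $\kappa\le0$, and hence $H\le0$, from $r$ on. This proves the first assertion. It also shows that $H\ge\kappa Y$ wherever $H>0$.

At an inner state $|H_0|\le\alpha Y$, so $V=H+|H_0|\ge(1+\kappa/\alpha)|H_0|$, whatever the sign of $\kappa$. This reads $|H_0|\le\alpha\Psi V/N$, and gives $\Psi V+pH_0\ge(1-p\alpha/N)\Psi V>0$. At an outer state $\zeta\kappa\le H_0/Y=(X-m)/p'<X-\alpha$. So all the states are admissible.

If $z<\infty$, then $H(z)=H_0(z)>0$ and $\vt^*=2$. In the case of fast decay $H\to0$ and $\kappa\to\nu/q-\alpha<0$, so $H>0$ on the whole arc. Moreover $X\to m$, and $X$ increases strictly wherever $X\ge m$, by \eqref{ids}. Thus $X<m$ and $\vt^*=1$. In the case of slow decay, by Lemma \ref{trap}, the interval $\{H>0\}$ is empty or ends at a point where $H=0$. There $H_0<0$, that is $X<m$.
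\end{proof}

\subsection{The comparison principle}

We now regard $H$ and $u$ as functions of the phase. The next lemma is the core of the paper.

\begin{lemma}\label{coop}
Consider two admissible states with the same phase.
\begin{description}
\item[(a)] If $u_1=u_2$ and $H_1<H_2$, then $du_1/d\vt<du_2/d\vt$.
\item[(b)] If $H_1=H_2$ and $u_1<u_2$, then $dH_1/d\vt\le dH_2/d\vt$.
\item[(c)] If $H_1=H_2$ and $u_1=u_2$, the states coincide.
\end{description}
\end{lemma}

\begin{proof}
Fix $\vt$ and $u$. At inner states $X$ is then fixed, and $H=r^{n-p}(r^pkF(u)+u^p\Gamma(X))$. At outer states $\zeta$ is fixed, and
\begin{equation}\label{outer}
H=\frac{r^nkF(u)}{1-\zeta}\,,\qquad \Gamma(X)=\frac\zeta{1-\zeta}\,\frac{r^pkF(u)}{u^p}\,.
\end{equation}
In both cases $r$ determines the state, and $H$ is strictly increasing in $r$ where it is positive. This proves (c), and shows that $r_1<r_2$ in case (a).

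\smallbreak
(a) We have $d\log u/d\vt=-X/\dot\vt$. At inner states $m^{p-1}\dot\vt=r^pkf(u)u^{1-p}+p\Gamma(X)$ is strictly increasing in $r$, and the claim follows. At outer states
$$\frac{d\log u}{d\vt}=\frac{\mp1}{(1-\zeta)\Psi\,(1\mp J/|X|)}\,,$$
with a positive denominator. For both signs this is strictly decreasing in $J/|X|$. Now $J_2\le J_1$ by \eqref{J}, and $|X_2|>|X_1|$ by \eqref{outer}.

\smallbreak
(b) Let $\lambda=\log w$. By \eqref{M}, the function
$$\log V=nt+\log k(\eu^t)+\log F(\eu^{\lambda-\alpha t})$$
is concave in $(t,\lambda)$ on the half-plane $\lambda-\alpha t<\log d^+$. If the states are inner, they share $X$ and $H$, with $\Gamma(X)\le0$. If they are outer, they share $H_0$ and $V$. In the two cases we set, respectively,
$$G(t,\lambda)=\log V-\log\big(H_1+|\Gamma(X)|\,\eu^{p\lambda}\big)\,,\qquad G(t,\lambda)=\log V-\log V_1\,.$$
Then $G$ is concave and vanishes at both points $(t_i,\lambda_i)$. At these points $G_t=N-\alpha\Psi$, while $G_\lambda=\Psi+pH_0/V$ in the inner case and $G_\lambda=\Psi$ in the outer case. Thus $G_\lambda>0$. Since $H_0>-V$, we also have $G_t+\alpha G_\lambda\ge N-p\alpha>0$.

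Let $\gamma_i>-\alpha$ be the value of $G_t/G_\lambda$ at the $i$-th point. Concavity gives
$$\gamma_1(t_1-t_2)\le\lambda_2-\lambda_1\le\gamma_2(t_1-t_2)\,.$$
It follows that $0<\log(u_2/u_1)\le(\gamma_2+\alpha)(t_1-t_2)$, so $t_1>t_2$. The number $\gamma=(\lambda_2-\lambda_1)/(t_1-t_2)$ therefore lies in $[\gamma_1,\gamma_2]$ and has the sign of $\lambda_2-\lambda_1$. For every positive non-decreasing function $W$ we obtain
\begin{equation}\label{key}
W(\lambda_1)\gamma_1\le W(\lambda_1)\gamma\le W(\lambda_2)\gamma\le W(\lambda_2)\gamma_2\,.
\end{equation}

In the inner case $dH_i/d\vt=m^{p-1}\eu^{p\lambda_i}\gamma_i$ by \eqref{ids} and \eqref{speed}, and \eqref{key} ends the proof. In the outer case $\gamma_i=\kappa_i$ and
$$\frac{dH}{d\vt}=\frac{HZ}{1\mp\zeta Z}\,,\qquad Z=\frac\kappa{|X-\alpha|}\,.$$
The denominator is positive at both states, and the quotient increases with $Z$ on the interval where this holds. Since $\Gamma(X)=H_0\eu^{-p\lambda}$ with $H_0$ fixed, $1/|X-\alpha|$ is an increasing function of $\lambda$. So $Z_1\le Z_2$ by \eqref{key}.
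\end{proof}

\begin{proposition}\label{comp}
Consider two ascending arcs or two descending arcs. If $H_1<H_2$ and $u_1<u_2$ at some phase, the same holds at every larger phase attained by both.
\end{proposition}

\begin{proof}
Let $\vt_0$ be the first phase where an equality occurs. By Lemmas \ref{coop}(c) and \ref{uniq}, only one of the two equalities holds. By Lemma \ref{coop}(a) it is not $u_1=u_2$. So $H_1=H_2$ and $u_1<u_2$ at $\vt_0$.

Use $(\vt,r,u)$, with $\vt\le\vt_0$, as coordinates near the second state. The functions $H$ and $\Lambda=dH/d\vt$ are continuous together with their $u$-derivatives, and $\partial_uH>0$ by admissibility. For $\vt<\vt_0$ close to $\vt_0$ we can thus find an admissible state $(\vt,r_2(\vt),\hat u)$ at which $H=H_1(\vt)$, with $|\hat u-u_2|\le C(H_2-H_1)$ and $\hat u>u_1$. By Lemma \ref{coop}(b),
$$\frac{dH_1}{d\vt}\le\Lambda(\vt,r_2,\hat u)\le\frac{dH_2}{d\vt}+C(H_2-H_1)\,.$$
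By Gronwall's lemma $H_2-H_1$ cannot vanish at $\vt_0$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec3}

We begin with (i) and (ii), which do not need \eqref{M}. We then show that, under \eqref{M}, the order of the pairs $(H,E)$ passes from critical points to zeros and from zeros to critical points. This gives (iii). The last step concerns the double power.

Let $\cR$ be the set of regular solutions with $0<u(0)\le d^+$, with the locally uniform convergence. Let $\cD_j\subset\cR$ consist of those which tend to zero and have at most $j$ zeros. Let $\cF_j\subset\cD_j$ consist of those with fast decay and exactly $j$ zeros.

\subsection{The existence of regular fast decay solutions}\label{step1}

\begin{lemma}\label{top}
The set $\cD_j$ is closed in $\cR$, and $\cD_j\setminus\cF_j$ is open.
\end{lemma}

\begin{proof}
Let $u_i\to u$ in $\cR$. Since zeros are simple, if $u(T)\ne0$ then $u_i$ and $u$ have the same number of zeros in $[0,T]$ for large $i$.

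Suppose that $u_i\in\cD_j$. Then $u$ has at most $j$ zeros. Assume that $\limsup_{r\to\infty}|u|>\eta$ for some $\eta\in(0,\eta_0)$. Then the last radius $r_i$ where $|u_i|=\eta$ tends to infinity, and so does $r_ik(r_i)^{1/p}$. The functions $v_i(\xi)=u_i(r_i+k(r_i)^{-1/p}\xi)$ satisfy $|v_i|\le\eta$ for $\xi\ge0$, hence $|v_i'|\le2\eta$ somewhere in $[0,1]$. By \eqref{rad} and \eqref{K}, a subsequence converges in $C^1_{\rm loc}[0,\infty)$ to a solution of
$$(\varphi(v'))'+f(v)=0\,,\qquad |v(0)|=\eta\,,\quad |v|\le\eta\,.$$
Its energy is a positive constant, so its zeros are simple. If they were finitely many, $|v|$ would eventually be positive and concave. It would then tend to a limit in $(0,\eta]$, which the equation forbids. So $u_i$ has more than $j$ zeros for some $i$, a contradiction. Hence $u\in\cD_j$.

Suppose now that $u\in\cD_j\setminus\cF_j$. If $u$ has slow decay, by Lemma \ref{trap} so does $u_i$ for large $i$, with the same number of zeros. Otherwise $u$ has at most $j-1$ zeros. Fix $T\ge R_0$ beyond them, with $|u(T)|<\eta_0$ and $uu'(T)<0$. If $i$ is large and $u_i$ has no zeros after $T$, then $u_i\in\cD_{j-1}$.

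For the remaining indices, the first zero $z_i>T$ of $u_i$ tends to infinity. After $z_i$, as long as $|u_i|$ increases and is less than $\eta_0$, \eqref{Pi} gives
$$\frac{B_-}q\,r^\nu|u_i|^q\le\Pi_i(r)\le\Pi_i(T)\le C\,.$$
So, for large $i$, $|u_i|$ cannot reach $\eta_0$, and it must stop increasing at some $c_i>z_i$. There $|u_i(c_i)|\le Cc_i^{-\nu/q}$. By \eqref{exps} and Lemma \ref{small}, $u_i$ has no further zeros and has slow decay. Thus $u_i\in\cD_j\setminus\cF_j$.
\end{proof}

\begin{lemma}\label{cont}
For every $d_0\in(0,d^+)$ there is a connected subset of $\cR$, with initial values in $[d_0,d^+]$, which contains $u(\cdot,d_0)$ and the constant $d^+$.
\end{lemma}

\begin{proof}
The functions $f_i(u)=f(u)\tanh\big(i\,|(d^+-u)(u+d^-)|^{p-1}\big)$ satisfy \eqref{F} and \eqref{L}, and converge uniformly to $f$. For each $i$, the regular solutions with $d_0\le u(0)\le d^+$ form a continuous curve ending at the constant $d^+$. These curves lie in one compact subset of the metrizable space $C[0,\infty)$. A subsequence converges in the Hausdorff distance. The limit is connected and has the required properties.
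\end{proof}

By Lemma \ref{top}, a connected subset of $\cR$ which meets both $\cD_j\setminus\cF_j$ and the complement of $\cD_j$ must meet $\cF_j$. By Lemma \ref{small}, $u(\cdot,d_0)\in\cD_0\setminus\cF_0$ for small $d_0$. So Lemma \ref{cont} proves (i).

If \eqref{L} holds, $u(\cdot,d)$ depends continuously on $d\in(0,d^+]$. Let $A_j$ be the least $d>0$ such that $u(\cdot,d)\notin\cD_j\setminus\cF_j$. By Lemma \ref{top} it exists, and $u(\cdot,A_j)\in\cF_j$. Since $\cD_{j-1}\subset\cD_j\setminus\cF_j$, we have $A_{j-1}<A_j$. For $d<A_j$ close to $A_j$, and for all $d<A_0$ if $j=0$, the solution has at least $j$ zeros and lies in $\cD_j\setminus\cF_j$. So it has slow decay and $j$ zeros. This proves (ii).

\subsection{The comparison of descending arcs}\label{step2}

For the rest of Section \ref{sec3} we assume \eqref{M}. The {\em datum} of an arc at a critical point $c$ of height $a$, or at a zero $z$, is the pair $D=(H,E)$, that is
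$$D=\big(c^nk(c)F(a),\,F(a)\big)\qquad\text{or}\qquad D=\frac{|u'(z)|^p}{p'}\Big(z^n,\frac1{k(z)}\Big)\,.$$
For $c=0$ this means $D=(0,F(a))$. Since $r^nk$ is strictly increasing, $D$ determines $(c,a)$, respectively $(z,|u'(z)|)$, in a continuous way. We write $D_1<D_2$ if $D_1\le D_2$ componentwise and $D_1\ne D_2$.

At a critical point, $D$ is the limit of $(H,F(u))$. At a zero it is the limit of $(H,F(u)/(1-\zeta))$, by \eqref{outer}. Hence the inequalities
\begin{equation}\label{weak}
H_1(\vt)\le H_2(\vt)\,,\qquad u_1(\vt)\le u_2(\vt)
\end{equation}
near an endpoint give $D_1\le D_2$ there. Conversely, if both components of the initial data are strictly ordered, then \eqref{weak} holds strictly near the initial phase, and Proposition \ref{comp} applies.

\begin{proposition}\label{down}
Let two descending arcs have initial data $D_1<D_2$, and suppose that the first one has fast decay or ends at a zero. Then the second one ends at a zero. If both do, the final data satisfy $D_1'<D_2'$.
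\end{proposition}

\begin{proof}
We claim that $\vt_2^*\ge\vt_1^*$, and that \eqref{weak} holds in $(0,\vt_1^*)$. For this claim we only use $\vt_1^*>0$.

Suppose first that both components are strictly ordered. Then $\vt_2^*>0$ and \eqref{weak} holds at the common phases. If $\vt_2^*<\vt_1^*$, then $H_2\to0$ as $\vt\to\vt_2^*$ by Lemma \ref{adm}, whereas $H_1(\vt_2^*)>0$. This is impossible.

In general, replace the data by $D_1-(0,2/i)$ and $D_2+(1/i,-1/i)$. By Lemma \ref{core} the new arcs converge to the given ones. Fix $\vt\in(0,\vt_1^*)$. For large $i$ the first new arc attains $\vt$, at states converging to that of $u_1$. By the previous case the second new arc attains $\vt$ too, with larger $H$ and $u$. At these states $u$ and $X$ are bounded away from zero, so their radii stay away from $z_2$ and from $c_2$. Passing to the limit we get a state of $u_2$ with phase $\vt$ which satisfies \eqref{weak}. The claim is proved.

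If $\vt_1^*=2$, then $\vt_2^*=2$ and $D_1'\le D_2'$. Equality is excluded by Lemma \ref{uniq}. It remains to show that the two arcs cannot both have fast decay.

Suppose that $r^mu_i\to L_i>0$ for $i=1,2$. Integrating $\dot H=(N-\alpha\Psi)V$ from infinity, we find for both arcs
$$V\sim\frac{h_\infty b(0)}q\,r^\nu u^q\,,\qquad H\sim\frac{\alpha q-\nu}{mq-\nu}\,V\,,\qquad H_0\sim-\frac{(m-\alpha)q}{mq-\nu}\,V\,.$$
Compare the arcs at the same phase $\vt\to1$, hence at the same $X$. Put $\mu=u_2/u_1$ and $\varrho=r_2/r_1$. The quotient of the two values of $H_0$ is $\varrho^{n-p}\mu^p$, so
$$H_2/H_1\sim\varrho^\nu\mu^q\sim\varrho^{n-p}\mu^p\,.$$
Thus $\varrho\sim\mu^{-1/\alpha_l}$ and $H_2/H_1\sim\mu^{p(1-\alpha/\alpha_l)}$. The last exponent is negative by \eqref{exps}, while $\mu\ge1$ and $H_2/H_1\ge1$ by \eqref{weak}. Therefore $\mu\to1$, $\varrho\to1$ and $L_1=L_2=:L$.

Now both solutions satisfy
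$$r^{n-1}|u_i'|^{p-1}=(mL)^{p-1}-\int_r^\infty s^{n-1}kf(u_i)\,ds\,,$$
and $|f'(u)|\le Cu^{q-2}$ for small $u>0$. For large $R$, the number $\omega=\sup_{r\ge R}r^m|u_1-u_2|$ then satisfies $\omega\le CR^{\nu-m(q-1)}\omega$. By \eqref{exps} we get $\omega=0$. So the arcs coincide, which contradicts $D_1\ne D_2$.
\end{proof}

\subsection{The comparison of ascending arcs}\label{step3}

\begin{proposition}\label{up}
Let two ascending arcs have initial data $D_1<D_2$, and suppose that the second one turns. Then the first one turns at a height less than $d^+$, and the final data satisfy $D_1'<D_2'$.
\end{proposition}

\begin{proof}
The second arc attains all the phases in $(-1,0)$. Replacing $D_2$ by $D_2+(1/i,1/i)$ and letting $i\to\infty$, we obtain \eqref{weak} on the range $(-1,\vt_1^*)$ of the first arc. In particular $r^nkF(u_1)\le H_1$ is bounded, so $c_1<\infty$. If the first arc did not turn, we would have $\vt_1^*<0$ and $d^+=u_1(c_1)\le u_2(\vt_1^*)<d^+$. So it turns, and $D_1'\le D_2'$. By Lemma \ref{uniq}, it is now enough to exclude $u_1(c_1)=u_2(c_2)=d^+$.

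In that case $c_1\le c_2$, because $D_1'\le D_2'$. Let $r_i(u)$ be the inverse functions, and put $y=r^{(n-1)p'}|u'|^p$ and $\hat k=r^{(n-1)p'}k$. Equation \eqref{rad} gives
\begin{equation}\label{inv}
y_i(u)=p'\int_u^{u_i(c_i)}\hat k(r_i(s))f(s)\,ds\,,\qquad
r_i(u)^{-m}-c_i^{-m}=m\int_u^{u_i(c_i)}y_i^{-1/p}\,ds\,.
\end{equation}
As $u\to d^+$ we deduce that $|u_i'|^p\sim p'k(c_i)(F(d^+)-F(u))$. Hence
$$\zeta_i\sim\frac{\alpha u|u_i'|^{p-1}}{r_ik(r_i)F(u)}\sim C\,\frac{(F(d^+)-F(u))^{1/p'}}{c_i\,k(c_i)^{1/p}}\,,$$
with $C$ independent of $i$. By \eqref{weak}, at the same height the second arc has the smaller phase, that is $\zeta_2\ge\zeta_1$. Since $r^pk$ is strictly increasing, we get $c_2\le c_1$. So $c_1=c_2$.

Let $\omega=\sup_{[u,d^+]}|r_1-r_2|$. From \eqref{inv} we get $|y_2/y_1-1|\le C\omega$ on $[u,d^+)$, and then $\omega\le C\omega\int_u^{d^+}y_1^{-1/p}\,ds$. The integral tends to zero as $u\to d^+$, by \eqref{inv}. So $\omega=0$ for $u$ close to $d^+$. The arcs coincide, which contradicts $D_1\ne D_2$.
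\end{proof}

\subsection{The uniqueness and the structure of regular solutions}\label{step4}

Let $u_1,u_2\in\cR$. We write $u_1\prec u_2$ if $|u_1|$ and $|u_2|$ have descending arcs, preceded by the same number of zeros, whose initial data satisfy $D_1<D_2$. This is the case if $u_1(0)<u_2(0)$ and $u_2$ is not constant.

Any two distinct elements of $\cD_j$ are comparable. Indeed, suppose that they have the same initial value. By Lemma \ref{uniq} they can only separate while resting at $d^+$ or at $-d^-$. By Lemma \ref{core} they leave this level at different radii, and the smaller radius gives the smaller datum.

\begin{lemma}\label{order}
If $u_1\prec u_2$ and $u_2\in\cD_j$, then $u_1\in\cD_j\setminus\cF_j$.
\end{lemma}

\begin{proof}
Consider two descending arcs as in the definition. If the arc of $u_1$ ends at a zero, by Proposition \ref{down} so does the arc of $u_2$, with a larger datum. Since $u_2$ tends to zero, its next ascending arc turns. By Proposition \ref{up} the ascending arc of $u_1$ turns inside $(-d^-,d^+)$, with a smaller datum, and is followed at once by a descending arc. The solution $u_2$ may rest at $d^+$ or $-d^-$ before descending, but this only increases its datum. So we are back in the initial situation, one zero later.

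As $u_2$ has at most $j$ zeros, we eventually reach a descending arc of $u_1$ which does not end at a zero. Thus $u_1\in\cD_j$. If this arc has fast decay, then $u_2$ has at least one more zero than $u_1$, by Proposition \ref{down}. So $u_1\notin\cF_j$.
\end{proof}

It follows that $\cF_j$ has only one element $U_j$. Moreover $A_{j-1}\le A_j$, since $U_j\prec U_{j-1}$ is impossible. If $0<d<A_j$, Lemma \ref{order} gives $u(\cdot,d)\in\cD_j\setminus\cF_j$. If $A_j<d<d^+$, it gives $u(\cdot,d)\notin\cD_j$. Hence $u(\cdot,d)$ has slow decay and $j$ zeros for $A_{j-1}<d<A_j$, and it lies in no $\cD_j$ if $d$ exceeds every $A_j$. The remaining assertions of (iii) are consequences of the next lemma.

\begin{lemma}\label{decay}
If $u\in\cR$ tends to zero, it has finitely many zeros. If $F(d^+)\le F(-d^-)$, every non-constant $u\in\cR$ tends to zero.
\end{lemma}

\begin{proof}
If $u\to0$, then $H$ is eventually non-increasing by \eqref{EH} and \eqref{exps}. With infinitely many zeros there would be critical points $c\to\infty$ where $c^nk(c)F(u(c))=H(c)\le C$. Then $|u(c)|\le Cc^{-\nu/q}$, against Lemma \ref{small}.

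Let $u\in\cR$ be non-constant. Since $r^pk$ increases, \eqref{ivp} gives $|u'|^{p-1}\le Crk$, so $E(0^+)=F(u(0))\le F(d^+)$. By \eqref{EH}, $E$ decreases, strictly where $u'\ne0$. If $F(d^+)\le F(-d^-)$, then $u$ eventually stays in a compact subset of $(-d^-,d^+)$. There $\alpha\Psi\ge\gamma$ for some $\gamma\in(0,\nu)$.

Write $\mathcal E=H/(r^nk)=F(u)+\chi$. Since $\Gamma$ is bounded below, $\chi\ge-C/(r^pk)$, and this bound tends to zero. By \eqref{EH},
$$\dot{\mathcal E}=-\alpha\Psi F(u)-N\chi\le-\gamma\,\mathcal E+o(1)\,.$$
Therefore $\limsup\mathcal E\le0$ and $F(u)\to0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Back to the double power}\label{step5}

We prove Corollary \ref{model}. Bounded radial solutions are regular, because $p<n$. If $|u|>1$ somewhere, then $|u|$ is increasing from some point on and is unbounded. So bounded solutions take values in $[-1,1]$. Here $N\equiv\nu$ and
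$$\Psi=\frac{1-\sigma}{1/q-\sigma/Q}\,,\qquad \sigma=|u|^{Q-q}\,,$$
which decreases in $\sigma$. Thus \eqref{F}, \eqref{K} and \eqref{M} hold, and so does \eqref{L} if $p\le2$. By Theorem \ref{main} and Lemma \ref{decay}, only the assertion for $p>2$ remains.

Let $u_a$ solve \eqref{ivp} with $c=1$ and $a<1$, and let $\bar u$ be a limit as $a\to1$. It is a regular solution, equal to $1$ on $[0,1]$. As in \eqref{inv}, for $r\in[1,2]$ and while $u_a\ge1/2$ we have
$$|u_a'|^p\ge C_1\big(F(a)-F(u_a)\big)\ge C_2(a-u_a)^2\,.$$
Since $p>2$, the derivative of $(a-u_a)^{1-2/p}$ has a positive lower bound independent of $a$. So $\bar u$ is not constant, and $\bar u\in\cD_{j_0}$ for some $j_0$ by Lemma \ref{decay}.

By Lemma \ref{order}, $u(\cdot,d)\in\cD_{j_0}\setminus\cF_{j_0}$ for all $d\in(0,1)$. Hence $U_j(0)=1$ for $j\ge j_0$. Since $E$ decreases, $U_j$ never returns to $\pm1$, so it is determined by the radius at which it leaves the level $1$. These radii are therefore distinct, and they increase with $j$ by Lemma \ref{order}.

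\section{The role of the monotonicity condition}\label{sec4}

We prove Proposition \ref{sharp}. Fix $\ell$ with $\Psi(a_1)<\ell<\min\{q,\Psi(a_2)\}$, and define $\delta$ by $\nu=(n-1)\ell$. Then $\delta>-1$, because $\ell>1$. As $p\to1$ we have $\alpha\to n-1$. So there is $\eta\in(0,a_1)$ such that, for all $p$ close to $1$, we have $l>p^*$ and $\alpha\Psi>\nu$ in $(0,\eta]$.

\begin{lemma}\label{jump}
Let $0\le a<d<d^+$, and define $r_0$ by $r_0^{1+\delta}f(d)=\nu$. Suppose that, for some $\gamma>0$,
\begin{equation}\label{chord}
F(d)-F(s)\ge(d-s)\big(f(d)/\ell+\gamma\big)\quad\text{for }s\in[a,d]\,.
\end{equation}
Then, as $p\to1$, $u(\cdot,d)\to d$ locally uniformly in $[0,r_0)$, and $u(\cdot,d)$ decreases to the level $a$ at a radius which tends to $r_0$.
\end{lemma}

\begin{proof}
By \eqref{ivp}, $|u'|^{p-1}$ equals $(r/r_0)^{1+\delta}$ times a mean of $f(u)/f(d)$. Given a small $\varepsilon>0$, choose $\sigma\in(0,d-a)$ with the following property. While $u\ge d-\sigma$, the quantity $|u'|^{p-1}$ is below a constant less than $1$ for $r\le r_0-\varepsilon$, and above a constant larger than $1$ for $r\ge r_0+\varepsilon$. Then, as $p\to1$, $u'\to0$ uniformly in $[0,r_0-\varepsilon]$, and $u$ reaches $d-\sigma$ before $r_0+2\varepsilon$.

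In $[r_0-\varepsilon,r_0+3\varepsilon]$, while $u\ge a$, equation \eqref{rad} gives
$$\frac{|u'|^p}{p'}=o(1)+\int_u^{u(r_0-\varepsilon)}\Big(r^\delta f-\frac{n-1}r\,|u'|^{p-1}\Big)du\,.$$
It follows first that $|u'|^{p-1}\le(Cp')^{1/p'}=1+o(1)$. We insert this bound in the integral, and use \eqref{chord} and $(n-1)/r_0=r_0^\delta f(d)/\ell$. We obtain
$$|u'|^p/p'\ge(r_0^\delta\gamma-C\varepsilon)(d-u)-o(1)\,.$$
Since $p'\to\infty$, $|u'|$ tends to infinity uniformly where $a\le u\le d-\sigma$. So $u$ reaches $a$ before $r_0+3\varepsilon$.
\end{proof}

Since $\Psi>1$, the function $F(s)/s$ is strictly increasing in $(0,a_2]$. For $d\le a_2$ we thus have
$$\frac{F(d)-F(s)}{d-s}\ge\frac{F(d)}d=\frac{f(d)}{\Psi(d)}\qquad\text{for }s\in[0,d]\,,$$
with strict inequality for $s>0$ (at $s=d$ the quotient means $f(d)$). So \eqref{chord} holds with $d=a_1$ and $a=0$, and $u(\cdot,a_1)$ has a zero for $p$ close to $1$.

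Let $\bar d$ be the largest point of $(a_1,a_2)$ where $\Psi=\ell$. Then \eqref{chord} holds with $d=\bar d$ and $a=\eta$. By continuity it also holds for some $d\in(\bar d,a_2)$, where $\Psi(d)>\ell$. By \eqref{EH} and Lemma \ref{jump}, at the radius $r_p$ where $u(\cdot,d)=\eta$ we have
$$H(r_p)=\int_0^{r_p}s^{\nu-1}F(u)(\nu-\alpha\Psi(u))\,ds\ \longrightarrow\ r_0^\nu F(d)\Big(1-\frac{\Psi(d)}\ell\Big)<0\,.$$
After $r_p$ the function $H$ decreases while $u>0$. Since $H>0$ at a zero and $H\to0$ in the case of fast decay, we conclude that $u(\cdot,d)\in\cD_0\setminus\cF_0$ for $p$ close to $1$.

Thus $\cD_0\setminus\cF_0$ contains $u(\cdot,d)$ and the solutions with small initial values, while neither $u(\cdot,a_1)$ nor the constant $d^+$ lies in $\cD_0$. By Lemmas \ref{top} and \ref{cont}, $\cF_0$ contains solutions with initial values in each of $(0,a_1)$, $(a_1,d)$ and $(d,d^+]$. Proposition \ref{sharp} is proved.

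\end{document}
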